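\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\length}{length}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{Conservation of noetherianity by arbitrary extensions of the base field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L/k$ be any field extension and $A$ a commutative $k$-algebra. We give necessary and sufficient conditions for $A\otimes_kL$ to be noetherian, and we make them explicit for $L=k(t_1,\dots,t_n)_{per}$. The case $n=1$, $k$ perfect, is due to Fern\'andez-Lebr\'on and Narv\'aez-Macarro. We deduce a converse to their result on power series: if $k$ is uncountable and algebraically closed and $d\geq1$, then $k[[X_1,\dots,X_d]]\otimes_kL$ is noetherian exactly when $L$ is finitely generated over $k$ or over $k(t)_{per}$.
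\end{abstract}

\section*{Introduction}

A noetherian $k$-algebra $A$ stays noetherian after a finitely generated extension of the base field, but not after every extension. Fern\'andez-Lebr\'on and Narv\'aez-Macarro \cite[th.~3.6]{FN} settled the case of the perfect closure $k(t)_{per}$ of $k(t)$, for $k$ perfect of characteristic $p>0$. The condition they found is that $\bigcap_mK^{p^m}$ be algebraic over $k$ for each residue field $K$ of $A$, and they showed that power series rings satisfy it. Here we treat the same question for all base fields and all extensions.

Our main result (theorem \ref{main}) characterizes the noetherianity of $A\otimes_kL$ by two conditions on the composita of $L$ with the residue fields of $A$. One says that certain primes split into finitely many primes, and the other is an equality between dimensions of spaces of differentials. For $k$ perfect and $L=k(t_1,\dots,t_n)_{per}$ they take the following form (theorem \ref{several}, which also covers imperfect $k$): if $K'$ is a finite separable extension of a residue field of $A$ and $x_1,\dots,x_r\in K'$, $r<n$, are algebraically independent over $k$, then
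$$\bigcap_{m\geq0}K'^{\,p^m}(x_1,\dots,x_r)\quad\text{is algebraic over}\quad k(x_1,\dots,x_r).$$
This condition becomes strictly stronger at each step as $n$ grows, and the finite extensions are already needed for $n=2$.

In particular, power series rings lose noetherianity as soon as $n\geq2$. Much more is true. Over an uncountable perfect field $k$, the only extensions which conserve the noetherianity of $\kb[[X]]$ are the finitely generated extensions of $k$ and of $k(t)_{per}$ (theorem \ref{class}). This statement fails over every countable perfect field. There the answer is a criterion in terms of valuations (proposition \ref{val}) rather than a list.

Besides \cite{FN}, the closest earlier result known to us is the theorem of V\'amos \cite{V} on $L\otimes_kL$, which we use. Bell \cite{B} and Rogalski \cite{R} give sufficient conditions for an algebra, not necessarily commutative, to stay noetherian after \emph{all} field extensions. The papers \cite{BK,BCM} study tensor products under the assumption that they are noetherian.

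\section{Preliminaries and notations}

Rings are commutative and unitary, $k$ is a field, and $K,L,E,F,M$ are extensions of $k$. We write $\Kb$ for an algebraic closure of $K$, $Qt(D)$ for the quotient field of a domain $D$, and $\kappa(\fp)$ for the residue field at a prime $\fp$. The module of differentials of a ring $B$ over $\mathbb Z$ is $\Omega_B$.

In characteristic $p>0$ the letter $q$ runs through the powers of $p$, and we put
$$K^\sharp=\bigcap_qK^q,\qquad\omega(K)=\dim_K\Omega_K .$$
Thus $\omega(K)$ is the cardinality of a $p$-basis of $K$. When finite, it is unchanged by finite or separable algebraic extensions, and it does not increase under algebraic ones. If $K$ is finitely generated over a perfect field, $\omega(K)$ is the transcendence degree. We recall three more facts (cf.\ \cite[\S26]{M} for the first two and \cite[lemma 2.3]{FN} for the third).

\begin{itemize}
\item[(F1)] (Cartier's equality.) If $E'/E$ is finitely generated, the map $E'\otimes_E\Omega_E\to\Omega_{E'}$ has finite dimensional kernel and cokernel, and $\dim\operatorname{coker}-\dim\ker=\td(E'/E)$.
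\item[(F2)] If a $p$-basis of $E$ is $p$-independent in $E'\supset E$, then $E'/E$ is separable. A $p$-independent family is algebraically independent over every perfect subfield.
\item[(F3)] If $E'/E$ is separable algebraic, then $E'^{\,\sharp}$ is algebraic over $E^\sharp$.
\end{itemize}

The following properties will be used constantly.

\begin{itemize}
\item[(N1)] If $K\otimes_kL$ is noetherian, it remains so when $K$ or $L$ is replaced by a finitely generated extension of it, or (by faithful flatness) by a subextension.
\item[(N2)] $E\otimes_kE$ is noetherian if and only if $E/k$ is finitely generated \cite[th.~11]{V}. Hence, if $K\otimes_kL$ is noetherian, every extension of $k$ which embeds in both $K$ and $L$ is finitely generated. In particular $K$ or $L$ has finite transcendence degree.
\item[(N3)] If $E\otimes_kL$ is noetherian for every countably generated subextension $E\subset K$, so is $K\otimes_kL$. Indeed, the generators of a chain $(f_1)\subsetneq(f_1,f_2)\subsetneq\cdots$ would all lie in one ring $E\otimes_kL$.
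\end{itemize}

A \emph{compositum} of $K$ and $L$ is the residue field $M=KL$ of a prime of $K\otimes_kL$. We regard $K$ and $L$ as subfields of $M$. If $P$ is a prime of $A\otimes_kL$ and $F\subset L$ is a subextension, we put $P_F=P\cap(A\otimes_kF)$. With $K=\kappa(P\cap A)$, the field $\kappa(P)$ is a compositum $KL$, we have $\kappa(P_F)=KF$, and the fibre of $A\otimes_kF\to A\otimes_kL$ at $P_F$ is $KF\otimes_FL$.

The next lemma and its corollary put the reduction made in \cite[prop.~3.3 and th.~3.6]{FN} in general form.

\begin{lemma}\label{fg}
With these notations, suppose that $A$ is noetherian. Then $P$ is finitely generated if and only if $KF\otimes_FL\to KL$ is injective for some finitely generated subextension $F\subset L$. In that case the map is injective for every larger $F$.
\end{lemma}

\begin{proof}
The rings $A\otimes_kF$, with $F$ finitely generated, are noetherian. So $P$ is finitely generated if and only if it is generated by some $P_F$, and this persists when $F$ grows. Put $D=(A\otimes_kF)/P_F$. Then $P_F$ generates $P$ if and only if $D\otimes_FL\to KL$ is injective. As $Qt(D)=KF$ and $D\otimes_FL$ is free over $D$, this is the condition stated.
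\end{proof}

\begin{corollary}\label{red}
The ring $A\otimes_kL$ is noetherian if and only if $A$ is noetherian and $\kappa(\fp)\otimes_kL$ is noetherian for every $\fp\in\Spec(A)$.
\end{corollary}

\begin{proof}
Necessity follows from faithful flatness over $A$ and from passage to quotients and localizations. Conversely, the condition in lemma \ref{fg} depends only on the compositum $KL$, so it holds for all primes of $A\otimes_kL$. A ring whose primes are finitely generated is noetherian, by Cohen's theorem.
\end{proof}

\section{Countably generated subfields of a formal series field}

In this section we show that a field of Laurent series in one variable contains a large class of countably generated extensions. Together with (N2), this will be the source of the classification in section \ref{sec-series}.

\begin{lemma}\label{arc}
Let $V\subset k[[X_1,\dots,X_d]]$, $d\geq1$, be a $k$-subspace of countable dimension. Some $k$-algebra homomorphism $k[[X_1,\dots,X_d]]\to k[[X]]$ is injective on $V$.
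\end{lemma}

\begin{proof}
Consider the substitutions $f\mapsto f(X,\gamma_2,\dots,\gamma_d)$, where $\gamma$ lies in the complete metric space $(Xk[[X]])^{d-1}$. By Baire's theorem it suffices to show that, for $V$ of finite dimension, those which are injective on $V$ form a dense open set. The set is open, because injectivity is detected modulo a power of $X$.

For density it suffices to approximate a $\gamma$ with polynomial entries. After the automorphism $X_i\mapsto X_i+\gamma_i(X_1)$, $i\geq2$, we may assume $\gamma=0$. Order the monomials lexicographically, comparing first the exponents of $X_d$, then those of $X_{d-1}$, and so on. Choose a basis of $V$ whose elements have distinct least monomials, and let $w\geq2$ exceed all the exponents in these monomials. Under $\gamma=(X^w,X^{w^2},\dots,X^{w^{d-1}})$, the basis element with least monomial $X_1^{\alpha_1}\cdots X_d^{\alpha_d}$ goes to a series of order exactly $\sum\alpha_iw^{i-1}$. These orders are distinct, so the substitution is injective on $V$. It tends to $0$ as $w\to\infty$.
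\end{proof}

Taking for $V$ a polynomial ring, we recover the classical fact that $k((X))$ has infinite transcendence degree over $k$.

The next proof combines the idea of Seidenberg's embedding theorem for differential fields \cite{S} with the Nullstellensatz over uncountable fields, which is also the tool of \cite{B}.

\begin{proposition}\label{embed}
Let $k$ be uncountable and perfect, and let $E/k$ be countably generated and of finite transcendence degree. In characteristic $p>0$, assume that $E^\sharp$ is algebraic over $k$. Then $E$ has a $k$-embedding into $\kb((X))$.
\end{proposition}

\begin{proof}
In characteristic $0$, let $k_1$ be the algebraic closure of $k$ in $E$ and $y_1,\dots,y_r$ a transcendence basis of $E/k$. In characteristic $p$, let $k_1=E^\sharp$ and let $y_1,\dots,y_r$ be a $p$-basis of $E$. If $r=0$, then $E=k_1$ is algebraic over $k$, so assume $r\geq1$. We first construct a $k_1$-algebra homomorphism
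$$\tau:E\to E[[X_1,\dots,X_r]]$$
which takes every $k_1$-linearly independent family $b_1,\dots,b_j$ to an $E$-linearly independent family.

In characteristic $0$, let $\tau(b)=\sum_\alpha(\partial^\alpha b/\alpha!)X^\alpha$, where $\partial_l=\partial/\partial y_l$. Suppose that $\sum e_i\tau(b_i)=0$ is a shortest nontrivial relation, with some $e_i=1$. Then $\sum_ie_i\partial^\alpha b_i=0$ for all $\alpha$. Applying $\partial_l$ gives the shorter relation $\sum(\partial_le_i)\tau(b_i)=0$. So all $\partial_le_i$ vanish and $e_i\in k_1$. The case $\alpha=0$ is then a contradiction.

In characteristic $p$, we have $E\otimes_{E^q}E=E[X_1,\dots,X_r]/(X_1^q,\dots,X_r^q)$, where $X_l=1\otimes y_l-y_l\otimes1$. The map $b\mapsto1\otimes b$ is the unique $E^q$-algebra homomorphism with $y_l\mapsto y_l+X_l$. These maps are therefore compatible, and we let $\tau$ be their limit. It suffices to show that the $b_i$ are linearly independent over some $E^q$. The $E$-subspaces of $E^{\oplus j}$ spanned by the relations among the $b_i$ with coefficients in $E^q$ decrease with $q$, so they stabilize at some $W$. The reduced echelon basis of $W$ consists of relations with coefficients in every $E^q$, hence in $k_1$. So $W=0$.

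Now write $E=Qt(B)$, where $B$ is a $k_1$-algebra with a countable basis $b_1,b_2,\dots$. For each $j$ choose a nonzero $j\times j$ minor $w_j$ of the matrix of coefficients of $\tau(b_1),\dots,\tau(b_j)$. Let $C\subset E$ be the $k_1$-algebra generated by the $w_j^{-1}$ and by the coefficients of all the $\tau(b_j)$. The quotient of $C$ by a maximal ideal has countable dimension over the uncountable field $k_1$, so it is algebraic. We obtain a $k$-algebra homomorphism $C\to\kb$, which kills no $w_j$. The composite
$$B\to C[[X_1,\dots,X_r]]\to\kb[[X_1,\dots,X_r]]$$
is thus injective. We conclude by lemma \ref{arc}, applied over $\kb$.
\end{proof}

\section{Noetherianity of $A\otimes_kL$}

In this section $k$ is any field. Until theorem \ref{main}, $L$ has a finite transcendence basis $t_1,\dots,t_n$ over $k$, and $F_0=k(t_1,\dots,t_n)$.

To a compositum $M=KL$ we attach the complex of $M$-vector spaces
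\begin{equation}\label{cx}
M\otimes_k\Omega_k\xrightarrow{\ \alpha\ }(M\otimes_K\Omega_K)\oplus(M\otimes_L\Omega_L)\xrightarrow{\ \beta\ }\Omega_M ,
\end{equation}
where $\alpha(dc)=(dc,-dc)$ and $\beta$ is the sum map, which is surjective. We put
\begin{gather*}
h_1(M)=\dim(\ker\beta/\operatorname{im}\alpha),\qquad h_2(M)=\dim\ker\alpha,\\
h(M)=n-\td(M/K).
\end{gather*}
The complex is an elementary substitute for the Andr\'e--Quillen homology used in \cite{BCM}. We consider two conditions on $M$:
\begin{itemize}
\item[(S)] The ring $KF_0\otimes_{F_0}L$ has finitely many prime ideals.
\item[(D)] $h_2(M)$ is finite and $h_1(M)=h_2(M)+h(M)$.
\end{itemize}
Let $P$ be the prime of $K\otimes_kL$ which defines $M$, and let $(R,\fm)$ be its local ring.

\begin{lemma}\label{cot}
We have $h_1(M)=\dim_M\fm/\fm^2$. If $L/k$ is finitely generated, then {\rm(D)} holds.
\end{lemma}

\begin{proof}
A derivation of $K\otimes_kL$ is the same as a pair of derivations of $K$ and $L$ which agree on $k$. Hence $\operatorname{coker}\alpha=M\otimes_R\Omega_R$. Since $M$ is separable over the prime field, the sequence
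$$0\to\fm/\fm^2\to M\otimes_R\Omega_R\to\Omega_M\to0$$
is exact \cite[th.~25.2 and 26.9]{M}. This proves the first assertion.

Place (\ref{cx}) in degrees $2,1,0$. It has the subcomplex $M\otimes_K\Omega_K\to\Omega_M$, with quotient $M\otimes_k\Omega_k\to M\otimes_L\Omega_L$. If $L/k$ is finitely generated, (F1) applies to both. So the homology is finite dimensional, and additivity of Euler characteristics gives $h_2(M)-h_1(M)=\td(M/K)-n$.
\end{proof}

\begin{proposition}\label{local}
If $h_2(M)$ is finite, then $h_1(M)\leq h_2(M)+h(M)$. The ring $R$ is noetherian if and only if {\rm(D)} holds.
\end{proposition}

\begin{proof}
Let $F$ run through the finite extensions of $F_0$ in $L$, and let $(R_F,\fm_F)$ be the local ring of $K\otimes_kF$ at $P_F$. These rings are noetherian, the maps between them are flat and local, and $R$ is their direct limit. Put $V_F=M\otimes_{KF}\fm_F/\fm_F^2$. Then $\fm/\fm^2=\varinjlim V_F$. Lemma \ref{cot}, applied to the compositum $KF$ of $K$ and $F$, gives
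$$\dim V_F=h_2(KF)+h(M).$$
Moreover $\ker\alpha$ is the intersection of the kernels of the maps from $M\otimes_k\Omega_k$ to $M\otimes_K\Omega_K$ and to $M\otimes_L\Omega_L=\varinjlim M\otimes_F\Omega_F$. So $h_2(KF)$ is nondecreasing in $F$, it is bounded if and only if $h_2(M)$ is finite, and in that case it equals $h_2(M)$ for large $F$. The inequality follows.

Suppose that $R$ is noetherian. For large $F$ we have $\fm=\fm_FR\cong\fm_F\otimes_{R_F}R$, by flatness, and so $\fm/\fm^2\cong V_F$. Hence $h_1(M)=h_2(KF)+h(M)$ for all large $F$, which gives (D).

Suppose that (D) holds. For large $F$ the map $V_F\to\fm/\fm^2$ is a surjection between spaces of the same finite dimension. So $V_F\to V_{F'}$ is bijective for all large $F\subset F'$, and $\fm_{F'}=\fm_FR_{F'}$ by Nakayama's lemma. A filtered direct limit of noetherian local rings, along flat maps under which each maximal ideal generates the following ones, is noetherian \cite[$0_{\rm III}$, (10.3.1.3)]{EGA}.
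\end{proof}

\begin{theorem}\label{main}
Let $L/k$ be any field extension and $A$ a $k$-algebra. If $\td(L/k)$ is finite, the following properties are equivalent:
\begin{enumerate}
\item[(a)] $A\otimes_kL$ is noetherian.
\item[(b)] $A$ is noetherian and, for each $\fp\in\Spec(A)$, every compositum of $K=\kappa(\fp)$ and $L$ satisfies {\rm(S)} and {\rm(D)}.
\end{enumerate}
For those $K$ of infinite transcendence degree, it suffices in {\rm(b)} to consider the composita which are algebraic over $K$.

If $\td(L/k)$ is infinite, then {\rm(a)} holds if and only if every $K=\kappa(\fp)$ has finite transcendence degree and {\rm(b)} holds with the roles of $K$ and $L$ exchanged in {\rm(S)} and {\rm(D)}.
\end{theorem}

\begin{proof}
By corollary \ref{red} we may assume $A=K$. The last assertion then follows from the first one and (N2), so let $\td(L/k)$ be finite.

(a) $\Rightarrow$ (b). The fibre $KF_0\otimes_{F_0}L$ is noetherian and integral over a field, hence artinian. This gives (S), and proposition \ref{local} gives (D).

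(b) $\Rightarrow$ (a). Let $P$ be a prime of $K\otimes_kL$, and keep the previous notations. By (S), finitely many primes lie over $P_{F_0}$. For large $F$ their contractions to $K\otimes_kF$ are distinct, so $P$ is the only prime over $P_F$. By (D) and proposition \ref{local}, we may also assume $\fm=\fm_FR$. The fibre $KF\otimes_FL$ has a single prime, so it coincides with its localization $R/\fm_FR=M$. By lemma \ref{fg}, $P$ is finitely generated, and Cohen's theorem applies.

Finally, suppose that $\td(K/k)$ is infinite and that (S) and (D) hold for the composita algebraic over $K$. Let $P_0$ be a prime of $K\otimes_kF_0$. It has generators in $K_0\otimes_kF_0$ for some finitely generated $K_0\subset K$. The subfield $K_0F_0$ of $\kappa(P_0)$ has a $K_0$-embedding into $\Kb$. The kernel $Q_0$ of the resulting map $K\otimes_kF_0\to\Kb$ contains $P_0$. By assumption, there are finitely many primes $Q$ of $K\otimes_kL$ over $Q_0$, and their local rings are noetherian. By going up, each prime $P$ over $P_0$ is contained in some $Q$. So the local ring at $P$ is noetherian, which gives (D). By integrality $P$ is minimal over the extension of $P_0$. Hence each $Q$ contains finitely many such $P$, which gives (S).
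\end{proof}

\begin{remark}\label{perfect}
In characteristic $0$, condition (D) always holds: $\alpha$ is injective, and $\ker\beta/\operatorname{im}\alpha$ is the kernel of the surjection $M\otimes_L\Omega_{L/k}\to\Omega_{M/K}$. If $k$ is perfect of characteristic $p$, then $\Omega_k=0$. If moreover $\omega(K)$ is finite, proposition \ref{local} gives
$$\omega(K)+\omega(L)-\omega(M)\leq\td(L/k)-\td(M/K),$$
and (D) says that equality holds.
\end{remark}

\begin{corollary}\label{ineq}
In characteristic $p>0$, if $K\otimes_kL$ is noetherian, then
$$\min\{\td(K/k),\td(L/k)\}\leq\omega(K)+\omega(L).$$
\end{corollary}

\begin{proof}
We may assume that the minimum is $n=\td(L/k)$, which is finite by (N2). An embedding of $L$ into $\Kb$ gives a compositum $M$ with $h(M)=n$. By (D), $n\leq h_1(M)\leq\omega(K)+\omega(L)$.
\end{proof}

\section{Noetherianity of $A\otimes_kk(t_1,\dots,t_n)_{per}$}

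In this section $k$ has characteristic $p>0$, and
$$L_n=\bigcup_qk(t_1^{1/q},\dots,t_n^{1/q}).$$
If $k$ is perfect, $L_n=k(t_1,\dots,t_n)_{per}$.

We say that a family $a=(a_1,\dots,a_r)$ in $\Kb$ is \emph{almost $p$-free over $K$} if $q^r/[K(a^{1/q}):K]$ is bounded as $q$ varies. This property is unchanged if we replace $K$ by a finite extension, or $a$ by $(a_1^p,\dots,a_r^p)$. When the $a_i$ are in $K$, we have $[K(a^{1/q}):K]=[K^q(a):K^q]$.

\begin{lemma}\label{free}
For $a_1,\dots,a_r\in K$, the following properties are equivalent:
\begin{enumerate}
\item[(a)] $a$ is almost $p$-free over $K$.
\item[(b)] $[K(a^{1/pq}):K(a^{1/q})]=p^r$ for all large $q$.
\item[(c)] There are no $i$ and $e\geq0$ with $a_i^{p^e}\in\bigcap_qK^q(a_j:j\neq i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K_m=K(a^{1/p^m})$. Each degree $[K_{m+1}:K_m]$ divides $p^r$, so (a) and (b) are equivalent. If (c) fails, then $[K^q(a):K^q]\leq p^eq^{r-1}$, and (a) fails.

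Suppose that (a) fails. Let $p^\rho$ be the largest of the degrees $[K_{m+1}:K_m]$, attained at $m_0$. After reordering, $K_{m_0+1}=K_{m_0}(b^{1/p^{m_0+1}})$ with $b=(a_1,\dots,a_\rho)$. Put $K'_m=K(b^{1/p^m})$. Then $[K'_{m_0+1}:K'_{m_0}]=p^\rho$. Applying the Frobenius map, we find
$$[K'_{m+2}:K'_{m+1}]=[K^p(b^{1/p^{m+1}}):K^p(b^{1/p^m})]\geq[K'_{m+1}:K'_m].$$
Hence $[K'_m:K]\geq p^{\rho(m-m_0)}$ for all $m$, and in particular $\rho<r$. Since $[K_m:K]\leq p^{\rho m}$, the purely inseparable extension $K_m/K'_m$ has degree at most $p^e$, where $e=\rho m_0$. So $(a_r^{1/p^m})^{p^e}\in K'_m$, that is, $a_r^{p^e}\in K^{p^m}(b)$ for all $m$. Thus (c) fails.
\end{proof}

\begin{lemma}\label{comp}
The ring $K\otimes_kL_n$ is noetherian if and only if, for every extension $E=K(a_1,\dots,a_n)$ with the $a_i$ algebraically independent over $k$, the family $a$ is almost $p$-free over $E$.
\end{lemma}

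\begin{proof}
The composita of $K$ and $L_n$ are the fields $\bigcup_qE(a^{1/q})$, with $t_i=a_i$. The condition of lemma \ref{fg} holds for $F=k(t^{1/q_0})$ if and only if $[E(a^{1/pq}):E(a^{1/q})]=p^n$ for all $q\geq q_0$. Now apply lemma \ref{free} and Cohen's theorem.
\end{proof}

The next step replaces the transcendental extensions $E/K$ by algebraic ones.

\begin{proposition}\label{slice}
Suppose that every family of at most $n$ elements of $\Kb$, algebraically independent over $k$, is almost $p$-free over $K$. Then $K\otimes_kL_n$ is noetherian.
\end{proposition}

\begin{proof}
Let $E=K(a)$ be as in lemma \ref{comp}, and let $P\subset K[T_1,\dots,T_n]$ be the ideal of relations of $a$. We may assume that $a'=(a_1,\dots,a_s)$ is a transcendence basis of $E/K$. For $j>s$ choose $0\neq G_j\in P\cap K[T_1,\dots,T_s,T_j]$, and let $g_j\in K[T_1,\dots,T_s]$ be its leading coefficient in $T_j$.

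We first find a zero $(c,b)\in\overline{\F}_p^{\,s}\times\Kb^{\,n-s}$ of $P$ such that all $g_j(c)\neq0$ and $b$ is algebraically independent over $k$. Let $B\subset K$ be a finitely generated $k$-algebra containing the coefficients of the $G_j$ and of a set of generators of $P$. By generic freeness there is a nonzero $f\in B[a]$, divisible by all $g_j(a')$, such that $C=B[a]_f$ is flat over both $k[a]$ and $B[a']$. The image of $\Spec C$ in $\Spec k[a']$ contains a dense open set. So it contains the maximal ideal $\mathfrak c$ of a point with coordinates in $\overline{\F}_p$.

Let $\mathfrak r\subset C$ be a prime minimal over $\mathfrak cC$. By going down, its contractions to $k[a]$ and to $B[a']$ are minimal over the extensions of $\mathfrak c$. The first is therefore $\mathfrak ck[a]$, so $\mathfrak r\cap k[a_{s+1},\dots,a_n]=0$. The second defines a minimal prime of the flat $B$-algebra $B\otimes_kk[a']/\mathfrak c$, so $\mathfrak r\cap B=0$. The equations $G_j$ show that $\kappa(\mathfrak r)$ is algebraic over $Qt(B)$. The image of $a$ under a $B$-embedding $\kappa(\mathfrak r)\to\Kb$ is the required zero.

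Let $S$ be the local ring of $K[a]$ at this zero. It is a domain of dimension $s$ with quotient field $E$. The ring
$$S_q=S[U_1,\dots,U_n]/(U_1^q-a_1,\dots,U_n^q-a_n)$$
is local of dimension $s$ and has a single minimal prime. Its localization there is $E\otimes_SS_q$, which has length
$$\lambda_q=q^n/[E(a^{1/q}):E].$$
We must show that $\lambda_q$ is bounded.

Let $\pi_i$ be the minimal polynomial of $c_i$ over $\F_p$. Since the $g_j(a')$ are units of $S$, the ring $S'=S/(\pi_1(a_1),\dots,\pi_s(a_s))$ has finite dimension $N$ over $K$. Let $I_q=(\pi_1(U_1),\dots,\pi_s(U_s))\subset S_q$. As $\pi_i(U_i)^q=\pi_i(a_i)$, the quotient $S_q/I_q$ is an $S'$-algebra. In it each $U_i$, $i\leq s$, generates a finite field, so $U_i\in\F_p[U_i^q]=\F_p[a_i]$. Hence $\dim_KS_q/I_q\leq Nq^{n-s}$, and $I_q$ is a parameter ideal.

The multiplicity of $I_q$ is at least $\lambda_q$, by the associativity formula, and at most the colength of $I_q$ \cite[th.~14.7 and 14.10]{M}. Since the residue field of $S_q$ contains $K(b^{1/q})$, we get
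$$\lambda_q\leq\length(S_q/I_q)\leq\frac{Nq^{n-s}}{[K(b^{1/q}):K]}.$$
The right hand side is bounded by hypothesis.
\end{proof}

\begin{theorem}\label{several}
Let $k$ be any field of characteristic $p>0$, $A$ a $k$-algebra and $n\geq1$. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $A\otimes_kL_n$ is noetherian.
\item[(b)] $A$ is noetherian and, for every $\fp\in\Spec(A)$, every finite separable extension $K'$ of $\kappa(\fp)$ and all $x_1,\dots,x_r\in K'$ algebraically independent over $k$, with $0\leq r<n$, each element of $\bigcap_qK'^{\,q}(x_1,\dots,x_r)$ is algebraic over $k(x_1,\dots,x_r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By corollary \ref{red} we may assume that $A=K$ is a field.

(a) $\Rightarrow$ (b). By (N1), $K'\otimes_kL_{r+1}$ is noetherian. If $y\in K'$ is transcendental over $k(x)$, then $(x,y)$ is almost $p$-free over $K'$ by lemma \ref{comp}. So $y\notin\bigcap_qK'^{\,q}(x)$ by lemma \ref{free}.

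(b) $\Rightarrow$ (a). Let $b$ be a family of at most $n$ elements of $\Kb$, algebraically independent over $k$. By proposition \ref{slice}, it suffices to show that $b$ is almost $p$-free over $K$. After raising $b$ to a power of $p$, the field $K'=K(b)$ is separable over $K$. Then $b$ satisfies condition (c) of lemma \ref{free} in $K'$. So it is almost $p$-free over $K'$, and hence over $K$.
\end{proof}

For $n=1$, (F3) allows us to take $K'=\kappa(\fp)$. We recover \cite[th.~3.6]{FN}, without the hypothesis that $k$ is perfect. The next corollary deals with other perfect extensions.

\begin{corollary}\label{other}
Let $k$ be perfect and let $A$ be a noetherian $k$-algebra.
\begin{enumerate}
\item If $L$ is perfect of transcendence degree $n\geq1$, then $A\otimes_kL$ is noetherian if and only if condition {\rm(b)} of theorem \ref{several} holds and every compositum of a field $\kappa(\fp)$ with $L$ satisfies {\rm(S)}.
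\item If $L=k(t_i:i\in I)_{per}$ with $I$ infinite, then $A\otimes_kL$ is noetherian if and only if every $\kappa(\fp)$ has a finite separating transcendence basis over $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume $A=K$, and we use theorem \ref{main}.

1. The extensions $L/L_n$ and $KL/KL_n$ are separable algebraic, so (D) holds for $KL$ if and only if it holds for $KL_n$. Every compositum $KL_n$ extends to a compositum $KL$, and (S) is automatic for $L_n$.

2. If $K\otimes_kL$ is noetherian, then $N=\td(K/k)$ is finite, and $N\leq\omega(K)$ by corollary \ref{ineq}. By (F2), any $N$ $p$-independent elements of $K$ form a separating transcendence basis.

Conversely, let $x_1,\dots,x_N$ be such a basis, $E=k(x)$, and $M=KL$ a compositum. Since $M$ is separable algebraic over $L(x)$, we have $\omega(M)=\td(M/L)$. So (D) holds, with the roles of $K$ and $L$ exchanged, by remark \ref{perfect}. For a suitable finite $J\subset I$, the field $EL$ is purely inseparable over a purely transcendental extension of $E'=E(t_i:i\in J)$. Hence $EL\otimes_EK$ has as many primes as the artinian ring $E'\otimes_EK$, and (S) holds.
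\end{proof}

We end this section by showing that neither the range $r<n$ nor the extensions $K'$ can be dispensed with in theorem \ref{several}. The first field below is modelled on the classical fields with no separating transcendence basis \cite{ML}.

\begin{proposition}\label{strict}
Let $k$ be perfect and $n\geq1$. There is an extension $K/k$ such that $K\otimes_kL_n$ is noetherian and $K\otimes_kL_{n+1}$ is not.
\end{proposition}

\begin{proof}
Put $N_m=1+p\,(m+1)!$, and let $i(m)$, $m\geq0$, take each of the values $1,\dots,n$ infinitely often. Starting from indeterminates $x_1,\dots,x_n,u_0$, define
$$u_{m+1}=\bigl(u_m-x_{i(m)}^{N_m}\bigr)^{1/p},\qquad K_m=k(x,u_m),\qquad K=\bigcup_mK_m .$$
The $x_i$ are $p$-independent in each $K_m$, and $K=K^p(x)$. So $\omega(K)=n$, while $\td(K/k)=n+1$. By corollary \ref{ineq}, $K\otimes_kL_{n+1}$ is not noetherian.

Let $L=L_n$. We apply theorem \ref{main} with the roles of $K$ and $L$ exchanged. Condition (S) holds because $K/K_0$ is purely inseparable. Suppose that (D) fails for $M=KL$, and put $s=\td(M/L)$, so that $s\geq1$. By remark \ref{perfect}, $n-\omega(M)<n+1-s$, that is, $\omega(M)\geq s$. By (F2), $M$ is separable algebraic over some $L(z_1,\dots,z_s)$. It is also purely inseparable over $LK_0$. Hence $M=LK_0(z)$ is finitely generated over $L$.

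The $dx_i$ span $\Omega_M\neq0$, so there are a derivation $\partial$ of $M$ and an index $i$ with $\partial x_i\neq0$. Then $\partial L=0$ and $x_i$ is transcendental over $L$. Let $v$ be the valuation of a pole of $x_i$ on a normal projective model of $M/L$. Its ring is a localization of a finitely generated $L$-algebra, so $v\circ\partial$ is bounded below on it. Hence there is a $c>0$ with $v(\partial f)\geq v(f)-c$ for all $f\in M$. We may also assume $v(u_0)\geq-c$ and $v(x_j)\geq-c$ for all $j$. By induction, $v(u_{m+1})\geq-cN_m$. If $m\geq1$ and $i(m)=i$, then $\partial u_m=N_mx_i^{N_m-1}\partial x_i$, and so
$$-cN_{m-1}-c\leq v(\partial u_m)\leq-(N_m-1)+v(\partial x_i).$$
This is impossible for large $m$, because $N_m/N_{m-1}\to\infty$.
\end{proof}

\begin{proposition}\label{needed}
Let $k$ be algebraically closed. There is an extension $K/k$ such that $K\otimes_kL_2$ is not noetherian, although the condition in theorem \ref{several}{\rm(b)}, with $n=2$, holds for $K'=K$.
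\end{proposition}

\begin{proof}
Let $B_m$ be the polynomial ring over $k[x]$ in variables $z_w$, indexed by the words $w$ of length $m$ in $0,\dots,p-1$. Embed $B_m$ in $B_{m+1}$ by $z_w=\sum_{i<p}z_{wi}^px^i$, and put $B=\bigcup B_m$. Then $B=B^p[x]$, and each $k[x]$-algebra homomorphism $B_m\to k[x]$ extends to $B$. Let $K'=Qt(B\otimes_kB)$, and let $K$ be the field fixed by the exchange of the factors. The two copies $x,x'$ of $x$ form a $p$-basis of $K'$. The extension $K'/K$ is separable of degree $2$, and $z_\emptyset\in\bigcap_qK'^{\,q}(x)$ is transcendental over $k(x)$. So $K\otimes_kL_2$ is not noetherian.

Every transcendental element of $K$ belongs to an algebraically independent pair in $K$. By lemma \ref{free}, it thus remains to show that each such pair $(a,b)$ is almost $p$-free over $K'$. For some $m$, the pair defines a dominant rational map $\phi$ from $Y\times Y$ to $\mathbb A^2$, where $Y$ is the affine space $\Spec B_m$. Being symmetric, $\phi$ depends on both arguments.

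Let $Z$ be an irreducible variety, and $\psi$ a dominant rational map from $Y\times Z$ to $\mathbb A^2$ which depends on both arguments. We claim that $\psi$ keeps these properties on $C\times Z$, for some line $C\subset Y$ on which $x$ is not constant. Choose $\xi_1\in Y$ with $\psi(\xi_1,\cdot)$ defined and not constant, and let $\Gamma$ be the closure of its image. For general $\xi_2$ we have $x(\xi_2)\neq x(\xi_1)$, the map $\psi(\xi_2,\cdot)$ is defined and differs from $\psi(\xi_1,\cdot)$, and its image is not contained in $\Gamma$ unless $\Gamma=\mathbb A^2$. The line through $\xi_1$ and $\xi_2$ has the required property, since the image of $C\times Z$ is irreducible.

Applying the claim twice, we get lines $C,C'$ such that $\phi$ is dominant on $C\times C'$. They define a $k[x,x']$-algebra homomorphism $B_m\otimes_kB_m\to k[x,x']$, which we extend to $B\otimes_kB$. Localizing at the kernel, we obtain a ring $S\subset K'$ containing $a,b$ and a map $\theta:S\to D=k(x,x')$ such that $\nu=[D:k(\theta a,\theta b)]$ is finite.

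As $[D:D^q]=q^2$, at least $q^2/\nu$ monomials in $\theta a,\theta b$ are linearly independent over $D^q$. Write the same monomials in $a,b$ in the basis $x^ix'^{\,j}$, $0\leq i,j<q$, of $K'$ over $K'^{\,q}$. The coefficients lie in $S^q$, because $S=S^q[x,x']$, and some maximal minor has nonzero image under $\theta$. Hence $[K'^{\,q}(a,b):K'^{\,q}]\geq q^2/\nu$.
\end{proof}

\section{Noetherianity of $k[[X_1,\dots,X_d]]\otimes_kL$}\label{sec-series}

The characteristic is again arbitrary. We first show that one variable decides the question for a whole class of algebras.

\begin{proposition}\label{test}
For any extension $L/k$, the following properties are equivalent:
\begin{enumerate}
\item[(a)] $k((X))\otimes_kL$ is noetherian.
\item[(b)] $k[[X_1,\dots,X_d]]\otimes_kL$ is noetherian for some $d\geq1$.
\item[(c)] $A\otimes_kL$ is noetherian for every noetherian $k$-algebra $A$ whose residue fields at maximal ideals are finite over $k$.
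\end{enumerate}
If $k$ is perfect, the three properties obtained by writing $\kb((X))$, $\kb[[X_1,\dots,X_d]]$ and ``algebraic'' in place of $k((X))$, $k[[X_1,\dots,X_d]]$ and ``finite'' are also equivalent to each other.
\end{proposition}

\begin{proof}
Put $k'=k$ in the first case and $k'=\kb$ in the second. Clearly (c) implies (b), and (b) implies (a) by corollary \ref{red}.

Assume (a). By lemma \ref{arc}, each countably generated subextension of $Qt(k'[[X_1,\dots,X_d]])$ embeds in $k'((X))$. By (N1) and (N3), $Qt(k'[[X_1,\dots,X_d]])\otimes_kL$ is noetherian for all $d\geq0$.

Let $\fp\subset\fm$ be a prime and a maximal ideal of $A$. Let $D$ be the quotient of the completion of $(A/\fp)_\fm$ by a minimal prime. By flatness, $A/\fp\subset D$. A system of parameters makes $D$ a finite extension of $k''[[X_1,\dots,X_d]]$. Here $k''=k$ in the first case, and in the second $k''$ is a coefficient field containing $k$, given by Hensel's lemma. Since $k''$ embeds in $k'$, (N1) shows that $Qt(D)\otimes_kL$ is noetherian, and then that $\kappa(\fp)\otimes_kL$ is. Corollary \ref{red} gives (c).
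\end{proof}

\begin{corollary}\label{two}
Let $k$ be any field of characteristic $p>0$ and $d,n\geq1$. Then $k[[X_1,\dots,X_d]]\otimes_kL_n$ is noetherian if and only if $n=1$.
\end{corollary}

\begin{proof}
By proposition \ref{test}, it suffices to apply theorem \ref{several} to $K=k((X))$. For $n=1$ we use (F3) and $K^\sharp\subset k$. For $n\geq2$, take $y\in\F_p[[X]]$ transcendental over $\F_p(X)$. It is transcendental over $k(X)$, since $k$ and $\F_p((X))$ are linearly disjoint over $\F_p$. But $y\in K^q(X)$ for all $q$.
\end{proof}

By an \emph{arc valuation} of $F_0=k(t_1,\dots,t_n)$ we mean a valuation $v$, trivial on $k$, with value group $\mathbb Z$ and residue field finite over $k$. We write $\widehat F_v$ for the completion.

\begin{proposition}\label{val}
Let $k$ be perfect. Then $k((X))\otimes_kL$ is noetherian if and only if $L$ has a finite transcendence basis $t_1,\dots,t_n$ and, for every arc valuation $v$ of $F_0=k(t_1,\dots,t_n)$:
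\begin{enumerate}
\item[(i)] $v$ has finitely many extensions to $L$;
\item[(ii)] in characteristic $p>0$, either $\omega(L)=n$, or $\omega(L)=n-1$ and all the residue fields of $\widehat F_v\otimes_{F_0}L$ are perfect.
\end{enumerate}
\end{proposition}

\begin{proof}
By (N2) we may assume that $n=\td(L/k)$ is finite. If $n=0$, there is no arc valuation and $k((X))\otimes_kL$ is a field. Let $n\geq1$.

Suppose that the characteristic is $p$, that $K$ is finite over $k((X))$ and that $M=KL$ is algebraic over $K$. Then $\omega(K)=1$, $\omega(M)\leq1$ and $\omega(L)\leq n$. By remark \ref{perfect}, $1+\omega(L)-\omega(M)\leq n$, and (D) means equality. So (D) holds if and only if either $\omega(L)=n$, or $\omega(L)=n-1$ and $M$ is perfect. In characteristic $0$, (D) always holds. Recall also that the primes of $\widehat F_v\otimes_{F_0}L$ correspond bijectively to the extensions of $v$ to $L$.

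For necessity, note that $K=\widehat F_v$ is $k$-isomorphic to a finite extension of $k((X))$. So $K\otimes_kL$ is noetherian. Conditions (S) and (D) for the residue fields of $K\otimes_{F_0}L$ give (i) and (ii).

For sufficiency, let $K=k((X))$. By theorem \ref{main}, we need only consider composita $M$ algebraic over $K$. The valuation of the finite extension $KF_0$ of $K$ induces an arc valuation $v$ on $F_0$, and $KF_0$ is finite over $\widehat F_v$. Hence $KF_0\otimes_{F_0}L$ is finite over $\widehat F_v\otimes_{F_0}L$, and (i) gives (S). As $M$ is algebraic over a residue field of $\widehat F_v\otimes_{F_0}L$, (ii) gives (D).
\end{proof}

In the following theorem, the implication (c) $\Rightarrow$ (b) is essentially \cite[cor.~3.10]{FN}. The new part is its converse.

\begin{theorem}\label{class}
Let $k$ be an uncountable perfect field, $L/k$ any extension and $d\geq1$. The following properties are equivalent:
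\begin{enumerate}
\item[(a)] $\kb[[X_1,\dots,X_d]]\otimes_kL$ is noetherian.
\item[(b)] $A\otimes_kL$ is noetherian for every noetherian $k$-algebra $A$ whose residue fields at maximal ideals are algebraic over $k$.
\item[(c)] Either $L$ is finitely generated over $k$, or the characteristic is positive and $L$ is finitely generated over a subfield $k(t)_{per}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K=\kb((X))$. By proposition \ref{test}, both (a) and (b) say that $K\otimes_kL$ is noetherian. This follows from (c) by (N1) and theorem \ref{several}, since $K^\sharp=\kb$ in positive characteristic.

Suppose that $K\otimes_kL$ is noetherian. Then $n=\td(L/k)$ is finite. Let $E\subset L$ be a subextension, and in positive characteristic assume that $E^\sharp$ is algebraic over $k$. We claim that $E/k$ is finitely generated. Otherwise $E$ contains the union $E'$ of a strictly increasing sequence of finitely generated subextensions. By proposition \ref{embed}, $E'$ embeds in $K$, and this contradicts (N2).

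Taking $E=L$, we are done unless the characteristic is $p>0$ and $L^\sharp$ contains an element $t_1$ transcendental over $k$. In that case $k(t_1)_{per}\subset L$. Complete $t_1$ to a transcendence basis $t_1,\dots,t_n$, and let $E$ be the separable closure of $F_0=k(t_1,\dots,t_n)$ in $L$. Since $F_0^\sharp=k$, (F3) and the claim show that $E/k$ is finitely generated.

As $\omega(K)=1$, corollary \ref{ineq} gives $\omega(L)\geq n-1$. Choose $z_1,\dots,z_{n-1}$ which are $p$-independent in $L$, and let $L'$ be the subfield generated by them, $E$ and $k(t_1)_{per}$. It is finitely generated of transcendence degree $n-1$ over the perfect field $k(t_1)_{per}$. So the $z_i$ form a $p$-basis of $L'$, and $L/L'$ is separable by (F2). But $L/L'$ is also purely inseparable, because $E\subset L'$. Hence $L=L'$.
\end{proof}

The hypothesis on the cardinality of $k$ is sharp.

\begin{proposition}
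Every countable perfect field $k$, finite or infinite, has an extension $L$ which satisfies {\rm(a)} and {\rm(b)} of theorem \ref{class} but not {\rm(c)}.
\end{proposition}

\begin{proof}
Let $v_1,v_2,\dots$ be the places of $F_0=k(t)$ over $k$, and let $\ell$ be a prime different from the characteristic. Given $F_{i-1}$, use weak approximation to choose $f_i\in F_{i-1}$ which is a uniformizer at every place over $v_1,\dots,v_i$. Put $F_i=F_{i-1}(f_i^{1/\ell})$ and $L=\bigcup F_i$.

Since $k$ is perfect, constant field extensions are unramified. By induction and Eisenstein's criterion, $\kb\otimes_kF_i$ is a field of degree $\ell$ over $\kb\otimes_kF_{i-1}$, totally ramified at every place over $v_1,\dots,v_i$. So each place of $\kb(t)$ has finitely many extensions to the field $\widetilde L=\kb\otimes_kL$. In positive characteristic $\omega(\widetilde L)=1$, because $\widetilde L/\kb(t)$ is separable. By proposition \ref{val} over $\kb$, the ring
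$$\kb((X))\otimes_{\kb}\widetilde L=\kb((X))\otimes_kL$$
is noetherian. Proposition \ref{test} now gives (a) and (b).

On the other hand, $L$ is an infinite algebraic extension of $k(t)$, so it is not finitely generated over $k$. In positive characteristic $L^\sharp$ is algebraic over $k$ by (F3), so $L$ contains no perfect transcendental extension of $k$. Thus (c) fails.
\end{proof}

\end{document}
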